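\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3.4cm, top=3cm, bottom=3.5cm, right=3.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\EE{\mathcal{E}}
\def\WW{\mathcal{W}}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\N{\mathbb{N}}
\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}

\title[Exotic Engel structures from a cubic automorphism]{Exotic holomorphic Engel structures from a cubic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho and Pia showed that each member of the flag $\WW\subset\DD\subset\EE$ of a holomorphic Engel structure on $\CC^4$ can be the largest one without tangent entire curves.
We give a short, self-contained proof.
All three examples come from the attracting basin of an explicit cubic automorphism, taken in dimensions $2$, $3$ and $4$, and one subharmonic function excludes the entire curves.
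Rescaling the two-dimensional basin also yields the two infinite families of Coelho and Pia.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complex $4$-manifold.
A holomorphic plane field $\DD\subset TM$ is an \emph{Engel structure} if $\EE=[\DD,\DD]$ is a subbundle of rank $3$ and $[\EE,\EE]=TM$.
One calls $\EE$ the \emph{even contact structure} of $\DD$.
The condition $[\WW,\EE]\subset\EE$ singles out a line field $\WW\subset\DD$, the \emph{characteristic line field}, and isomorphisms of Engel structures preserve the whole flag $\WW\subset\DD\subset\EE$.
The standard flag on $\CC^4_{(w,x,y,z)}$ is
\begin{equation}\label{flag}
\begin{gathered}
\EE_{st}=\ker(dy-z\,dx),\qquad \DD_{st}=\EE_{st}\cap\ker(dz-w\,dx),\\
\WW_{st}=\DD_{st}\cap\ker dx=\langle\partial_w\rangle .
\end{gathered}
\end{equation}
As in \cite{cp}, an \emph{$\HH$-line} is a non-constant holomorphic map from $\CC$ which is everywhere tangent to the distribution $\HH$.

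Forstneri\v{c} \cite{forstneric} found contact structures on $\CC^{2n+1}$ without tangent lines.
His idea was to restrict the standard structure to a suitable Fatou-Bieberbach domain, that is, to a proper subdomain biholomorphic to the whole space.
Coelho and Pia carried this over to Engel structures.
The purpose of this note is to give a simpler proof of their main result.

\begin{Thm}[Coelho and Pia, \cite{cp}]\label{mainthm}
There exist holomorphic Engel structures $\DD_\EE$, $\DD_\DD$ and $\DD_\WW$ on $\CC^4$ whose respective flags $\WW\subset\DD\subset\EE$ behave as follows:
\begin{enumerate}
\item $\DD_\EE$ has no $\EE$-lines;
\item $\DD_\DD$ has $\EE$-lines but no $\DD$-lines;
\item $\DD_\WW$ has $\DD$-lines but no $\WW$-lines.
\end{enumerate}
No two of $\DD_\EE$, $\DD_\DD$, $\DD_\WW$ and $\DD_{st}$ are isomorphic.
\end{Thm}

The proof in \cite{cp}, the only one we know of, places an infinite union of cylinders in the way of horizontal discs, with a different union for each example.
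In the first two cases the discs are bounded by a descending induction of Cauchy estimates.
A Fatou-Bieberbach domain missing all the cylinders is then supplied by \cite[theorem 3.1]{forstneric}.
That theorem is proved by the push-out method, with an infinite composition of transcendental shears, each given by an inductively chosen power series.

We keep the idea of restricting $\DD_{st}$ to a Fatou-Bieberbach domain, or to the product of one with a Euclidean space, but we need neither the cylinders, nor the induction, nor the push-out method.
Our domain is the basin of a cubic automorphism.
On it the last coordinate dominates the cubes of the others, whereas the equations \eqref{flag} are only quadratic.
The sub-mean value inequality turns this difference of degrees into a bound on horizontal discs, in all three cases at once.
The complete proof, including the construction of the domain, consists of lemmas \ref{basin} and \ref{disc} and section \ref{mainproof}, and uses only textbook complex analysis.

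The same two lemmas give the remaining results of \cite{cp}.
There they depend on a further theorem, due to Buzzard and Forn\ae ss \cite{buzzard}, which we replace by a rescaling.

\begin{Thm}[\cite{cp}]\label{mainthm2}
There are Engel structures $\DD_n$ on $\CC^4$, $n\in\N\cup\{\infty\}$, such that every $\DD_n$-line is tangent to the characteristic line field.
The union of these lines is a proper subset with exactly $n$ connected components if $n\in\N$, and is all of $\CC^4$ if $n=\infty$.
\end{Thm}

\begin{Thm}[\cite{cp}]\label{mainthm3}
There are pairwise non-isomorphic Engel structures $\DD_R$ on $\CC^4$, $R\in\RR\setminus\{0\}$, such that every $\DD_R$-line is tangent to the characteristic line field and the union of these lines is $\CC\times\{0,1,R\sqrt{-1}\}\times\CC^2$.
\end{Thm}

\section{Hyperbolicity and attracting basins}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm.
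Fix $n\geq2$, and write points of $\CC^n$ as $t=(s,t_n)$ with $s=(t_1,\dots,t_{n-1})$.
Let
\[
G(t)=\tfrac12\big(t_2+t_1^3,\ t_3+t_2^3,\ \dots,\ t_n+t_{n-1}^3,\ t_1\big).
\]
This is a polynomial automorphism of $\CC^n$, since one can solve for $t_1,t_2,\dots,t_n$ in turn.
Its basin at the origin is
\[
\Omega_n=\{t\in\CC^n: G^k(t)\to0\text{ as }k\to\infty\}.
\]

For $n=2$ the map $G$ is a H\'enon map.
In general $2G$ is, after reversing the coordinates, an iterate of a shift-like map in the sense of Bedford and Pambuccian \cite{bp}.
Both halves of the next lemma are instances of standard arguments: the first is the classical linearisation of a basin (see \cite[section 9]{rr}), and the second is the filtration argument for such maps (see \cite{bp,bs}).
We give them in full.

\begin{Lem}\label{basin}
The set $\Omega_n$ is a domain containing $B=\{\|t\|<\frac12\}$, and there is a biholomorphism $\Psi:\Omega_n\to\CC^n$ with $\Psi(0)=0$ and $d\Psi_0=\mathrm{id}$.
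Moreover, for some constant $C=C(n)>0$,
\begin{equation}\label{thin}
|s|^4+|s|^2\leq|t_n|^2+C\qquad\text{for all }(s,t_n)\in\Omega_n.
\end{equation}
\end{Lem}

\begin{proof}
The linear part $L(t)=\frac12(t_2,\dots,t_n,t_1)$ of $G$ satisfies $\|L(t)\|=\frac12\|t\|$ and $\|G(t)-L(t)\|\leq\frac12\|t\|^3$.
Thus $\|G(t)\|\leq\frac58\|t\|$ on $B$, and $\Omega_n$ is the increasing union of the domains $G^{-k}(B)$.
Put $\Psi_k=L^{-k}\circ G^k$.
Uniformly on compact subsets of $\Omega_n$ we have
\[
\|\Psi_{k+1}(t)-\Psi_k(t)\|\leq2^k\|G^k(t)\|^3=O\big(2^k(\tfrac58)^{3k}\big)=O(2^{-k}).
\]
So $\Psi_k$ converges to a holomorphic map $\Psi$ with $\Psi(0)=0$, $d\Psi_0=\mathrm{id}$ and $\Psi=L^{-k}\circ\Psi\circ G^k$ for all $k$.
Choose a neighbourhood $U$ of $0$ which $\Psi$ maps biholomorphically onto a neighbourhood of $0$.
Any two points of $\Omega_n$ are sent into $U$ by some $G^k$, so $\Psi$ is injective.
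Its image contains $L^{-k}(\Psi(U))$ for every $k$, so it is surjective.

For \eqref{thin}, write $m=m(t)=\|s\|$ and consider
\[
V=\{t\in\CC^n: m\geq2,\ |t_n|\leq\tfrac12m^3\}.
\]
If $t\in V$, then all coordinates of $t$ have modulus at most $\frac12m^3$.
Choosing $j<n$ with $|t_j|=m$, we get
\[
m(G(t))\geq\tfrac12|t_{j+1}+t_j^3|\geq\tfrac14m^3\geq m,
\]
while the last coordinate of $G(t)$ has modulus at most $\frac12m$.
Hence $G(V)\subset V$, and so $V$ does not meet $\Omega_n$.
A point of $\Omega_n$ therefore has $m<2$ or $|t_n|>\frac12m^3$.
In both cases $|t_n|^2\geq\frac14m^6-16$, whence
\[
|s|^4+|s|^2-|t_n|^2\leq n^2m^4+nm^2-\tfrac14m^6+16.
\]
This polynomial in $m$ is bounded above.
\end{proof}

The next lemma takes the place of \cite[lemmas 2.3 and 2.4]{cp}.
The principle behind it, that a strictly plurisubharmonic function which is bounded above limits the size of holomorphic discs, is well known; see Sibony \cite{sibony}, and \cite{df} for a version for minimal surfaces.
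Our function $|s|^4-2|t_n|^2$ is not plurisubharmonic, but it is subharmonic along the curves that matter.

\begin{Lem}\label{disc}
Let $f=(g,h)$ be a holomorphic map from a neighbourhood of the disc $\{|\zeta|\leq r\}$ to $\Omega_n\subset\CC^{n-1}\times\CC$ which satisfies
\begin{equation}\label{ineq}
|h'|\leq|g|\,|g'|.
\end{equation}
Then $r^2|f'(0)|^2\leq C+2|h(0)|^2$.
In particular, every holomorphic map $\CC\to\Omega_n$ satisfying \eqref{ineq} is constant.
\end{Lem}

\begin{proof}
The function $u=|g|^4-2|h|^2$ is subharmonic, because
\[
\frac{\partial^2u}{\partial\zeta\,\partial\bar\zeta}=2|\langle g',g\rangle|^2+2|g|^2|g'|^2-2|h'|^2\geq0.
\]
Inequality \eqref{thin} says that $|f|^2\leq C-u$.
By Parseval's identity and the sub-mean value inequality,
\[
r^2|f'(0)|^2\leq\frac1{2\pi r}\int_{|\zeta|=r}|f|^2\,|d\zeta|\leq C-u(0)\leq C+2|h(0)|^2.
\]
If $f$ is entire, apply this to $\zeta\mapsto f(\zeta_0+\zeta)$ and let $r\to\infty$ to get $f'(\zeta_0)=0$ for every $\zeta_0$.
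\end{proof}

\section{Proof of theorem \ref{mainthm}}\label{mainproof}

Consider the following domains in $\CC^4_{(w,x,y,z)}$, noting the order of the coordinates:
\[
X_\EE=\{(w,x,z,y)\in\Omega_4\},\quad
X_\DD=\{(w,x,z)\in\Omega_3\},\quad
X_\WW=\{(w,x)\in\Omega_2\}.
\]
They are copies of $\Omega_4$, $\Omega_3\times\CC$ and $\Omega_2\times\CC^2$, so each is biholomorphic to $\CC^4$ by lemma \ref{basin}.
Let $\DD_\EE$, $\DD_\DD$ and $\DD_\WW$ be the restrictions of $\DD_{st}$ to them, transported to $\CC^4$.

(1) An entire curve in $X_\EE$ tangent to $\EE_{st}$ has $y'=zx'$.
This gives \eqref{ineq} with $g=(w,x,z)$ and $h=y$, so the curve is constant by lemma \ref{disc}.

(2) An entire curve in $X_\DD$ tangent to $\DD_{st}$ has $z'=wx'$.
This gives \eqref{ineq} with $g=(w,x)$ and $h=z$.
So $w$, $x$ and $z$ are constant, and so is $y$ because $y'=zx'$.
On the other hand, $\Omega_3\cong\CC^3$ contains a non-constant entire curve $(w,x,z)$.
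Taking for $y$ a primitive of $zx'$ gives an $\EE_{st}$-line in $X_\DD$.

(3) An entire curve in $X_\WW$ tangent to $\WW_{st}$ has $x'=y'=z'=0$.
This gives \eqref{ineq} with $g=w$ and $h=x$, so $w$ is constant too.
On the other hand, $\Omega_2\cong\CC^2$ contains a non-constant entire curve $(w,x)$.
Taking for $z$ a primitive of $wx'$, and then for $y$ a primitive of $zx'$, gives a $\DD_{st}$-line in $X_\WW$.

Finally, the $w$-axis is a $\WW_{st}$-line in $\CC^4$.
So for $\DD_\EE$, $\DD_\DD$, $\DD_\WW$ and $\DD_{st}$ the number of members of the flag which admit a line is $0$, $1$, $2$ and $3$ respectively.
This number is invariant under isomorphism.\qed

\begin{Rem}
The proof in \cite{cp} also shows that the distributions $\EE$ in (1) and $\DD$ in (2) are Kobayashi hyperbolic in the directed sense, and so does ours.
Let $f$ be a horizontal holomorphic map from the unit disc.
Lemma \ref{disc}, together with $y'=zx'$ in case (2), bounds $|f'(0)|$ by a continuous function of $f(0)$.
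Hence the directed Kobayashi pseudo-metric is locally bounded below by a positive multiple of the Euclidean norm, and its integrated form separates points.
\end{Rem}

\section{Rescaling and the infinite families}

This section is not needed for theorem \ref{mainthm}.
As in \cite{cp}, we start from a structure $\DD_\infty$ whose lines are all characteristic, and then remove most of them by passing to a subdomain.

\subsection{Proof of theorem \ref{mainthm2}}

Restrict $\DD_{st}$ to the domain $\{(x,z,y)\in\Omega_3\}\cong\CC\times\Omega_3$.
Along a $\DD_{st}$-line in this domain $x$, $y$ and $z$ are constant, by lemma \ref{disc} with $g=(x,z)$ and $h=y$.
Transporting the structure by $\mathrm{id}\times\Psi$, we obtain an Engel structure $\DD_\infty$ on $\CC^4$, where we again call the coordinates $(w,x,y,z)$.
Its characteristic line field is $\langle\partial_w\rangle$, and the $\DD_\infty$-lines are exactly the non-constant entire curves
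\begin{equation}\label{wlines}
\zeta\mapsto(w(\zeta),x_0,y_0,z_0).
\end{equation}
This settles the case $n=\infty$.
The structure $\DD_\infty$ is an open part of the Cartan prolongation of a hyperbolic contact structure, an example which \cite{cp} attributes to Kotschick.

For a non-zero polynomial $P$ in one variable, define the open set
\[
Y_P=\big\{(w,x,y,z)\in\CC^4:\big(P(x)w,\,P(x)y\big)\in\Omega_2\big\}.
\]
To identify it with $\CC^4$ we use the rescaling which joins a map to its linear part, familiar from Anders\'en-Lempert theory \cite{al}.

\begin{Lem}\label{rescale}
There is a biholomorphism $\Phi_P:\CC^4\to Y_P$ which preserves the coordinate $x$.
The union of the $\DD_\infty$-lines contained in $Y_P$ is $\{P(x)=0\}$.
\end{Lem}

\begin{proof}
Let $\varphi=\Psi^{-1}:\CC^2\to\Omega_2$.
Since $\varphi(0)=0$ and $d\varphi_0=\mathrm{id}$, the map $\varphi_\lambda(t)=\varphi(\lambda t)/\lambda$ extends holomorphically to all $(\lambda,t)\in\CC\times\CC^2$, with value $t$ at $\lambda=0$.
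For every $\lambda$, including $0$, it maps $\CC^2$ bijectively onto $\{t:\lambda t\in\Omega_2\}$.
Let $\Phi_P$ fix $x$ and $z$ and apply $\varphi_{P(x)}$ to $(w,y)$.
This is a holomorphic bijection onto $Y_P$, hence a biholomorphism.

If $P(x_0)=0$, then every curve \eqref{wlines} lies in $Y_P$.
If $P(x_0)\neq0$ and a curve of the form \eqref{wlines} lies in $Y_P$, then lemma \ref{disc} with $g=P(x_0)w$ and $h=P(x_0)y_0$ shows that it is constant.
\end{proof}

For $n\in\N$ take $P(x)=(x-1)\cdots(x-n)$ and $\DD_n=\Phi_P^*\DD_\infty$.
All $\DD_n$-lines are characteristic, and they fill out exactly $n$ parallel hyperplanes.\qed

\subsection{Proof of theorem \ref{mainthm3}}

The Engel structure on $Y_P$ determines not only the zeros of $P(x)$ but also their multiplicities.

\begin{Lem}\label{mult}
Let $\Theta=(\tilde w,\tilde x,\tilde y,\tilde z):Y_P\to Y_Q$ be a biholomorphism preserving $\DD_\infty$.
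Then $Q(\tilde x)/P(x)$ extends to a nowhere vanishing holomorphic function on $Y_P$.
\end{Lem}

\begin{proof}
By lemma \ref{rescale}, $P(x)$ and $Q(\tilde x)$ have the same zero set.
It suffices to show that the quotient is bounded near each point $p_0$ of this set.
Indeed, it then extends by Riemann's theorem, and the same argument for $\Theta^{-1}$ extends its reciprocal.

Since $\Theta$ preserves $\langle\partial_w\rangle$, we have $\partial_w\tilde x=\partial_w\tilde y=0$, and $\partial_w\tilde w$ has no zeros.
Let $p$ be a point with $\lambda=P(x(p))\neq0$, and put $\mu=Q(\tilde x(p))$.
Both numbers tend to $0$ as $p\to p_0$.
So for $p$ close to $p_0$ we have $\|\lambda(w(p),y(p))\|<\frac14$ and $|\mu\tilde y(p)|\leq1$.
As $B\subset\Omega_2$, the disc
\[
\{p+(\zeta,0,0,0):|\zeta|<1/(4|\lambda|)\}
\]
lies in $Y_P$.
On this disc $\tilde x$ and $\tilde y$ are constant and $(\mu\tilde w,\mu\tilde y)\in\Omega_2$, so $|\mu\tilde w|^2\leq1+C$ by \eqref{thin}.
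Cauchy's estimate gives
\[
|\mu|\,|\partial_w\tilde w(p)|\leq4|\lambda|\sqrt{1+C}.
\]
Since $\partial_w\tilde w(p_0)\neq0$, the quotient $\mu/\lambda$ is bounded near $p_0$.
\end{proof}

For $R\in\RR\setminus\{0\}$ let
\[
P_R(x)=x(x-1)^2(x-R\sqrt{-1})^3,\qquad\DD_R=\Phi_{P_R}^*\DD_\infty.
\]
By lemma \ref{rescale} the $\DD_R$-lines are as required.
An isomorphism from $\DD_R$ to $\DD_{R'}$ gives a map $\Theta:Y_{P_R}\to Y_{P_{R'}}$ as in lemma \ref{mult}.
Following \cite{cp}, we restrict it to the $x$-axis, which lies in $Y_{P_R}$, and apply Picard's theorem.
Put $k(x)=\tilde x(0,x,0,0)$.
By lemma \ref{mult}, the entire function $P_{R'}\circ k$ has the same six zeros as $P_R$, counted with multiplicity.
In particular $k$ takes the values $0$ and $1$ only finitely often, so it is a polynomial by the big Picard theorem.
Counting zeros gives $\deg k=1$.
Comparing multiplicities gives $k(0)=0$, $k(1)=1$ and $k(R\sqrt{-1})=R'\sqrt{-1}$.
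Hence $k$ is the identity and $R=R'$.\qed

\begin{Rem}
We use multiple zeros because $x\mapsto x/(R\sqrt{-1})$ carries the set $\{0,1,R\sqrt{-1}\}$ onto $\{0,1,R'\sqrt{-1}\}$ for $R'=-1/R$.
The affine class of this set, which is the invariant used in lemma 4.2 of the 2017 preprint \cite{cp}, therefore gives uncountably many structures but does not separate $R$ from $-1/R$.
Lemma \ref{mult} takes care of these pairs as well.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{al}
E. Anders\'en and L. Lempert,
\emph{On the group of holomorphic automorphisms of $\CC^n$}\\
Invent. Math. 110 (1992), 371--388.

\bibitem{bp}
E. Bedford and V. Pambuccian,
\emph{Dynamics of shift-like polynomial diffeomorphisms of $\CC^N$}\\
Conform. Geom. Dyn. 2 (1998), 45--55.

\bibitem{bs}
E. Bedford and J. Smillie,
\emph{Polynomial diffeomorphisms of $\CC^2$: currents, equilibrium measure and hyperbolicity}\\
Invent. Math. 103 (1991), 69--99.

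\bibitem{buzzard}
G. T. Buzzard and J. E. Forn\ae ss,
\emph{An embedding of $\CC$ in $\CC^2$ with hyperbolic complement}\\
Math. Ann. 306 (1996), 539--546.

\bibitem{cp}
R. Coelho and N. Pia,
\emph{Exotic holomorphic Engel structures on $\CC^4$}\\
arXiv:1706.09306 (2017).

\bibitem{df}
B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c},
\emph{Hyperbolic domains in real Euclidean spaces}\\
arXiv:2109.06943 (2021).

\bibitem{forstneric}
F. Forstneri\v{c},
\emph{Hyperbolic complex contact structures on $\CC^{2n+1}$}\\
J. Geom. Anal. (2017), DOI:10.1007/s12220-017-9800-9; arXiv:1607.05010.

\bibitem{rr}
J.-P. Rosay and W. Rudin,
\emph{Holomorphic maps from $\CC^n$ to $\CC^n$}\\
Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem{sibony}
N. Sibony,
\emph{A class of hyperbolic manifolds}\\
Recent developments in several complex variables, Ann. of Math. Stud. 100, Princeton Univ. Press (1981), 357--372.

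\end{thebibliography}
\end{document}
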